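\documentclass{ws-ijmpa}

\begin{document}

\title{A SHARP BOUND ON THE TWO POLES OF THE $\Lambda(1405)$\\
AND A CRITERION THAT FORCES THE SECOND POLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The two poles of the $\Lambda(1405)$ are usually found by searching an amplitude with fitted parameters. We derive constraints on them that hold for every $\pi\Sigma$ amplitude of the Castillejo--Dalitz--Dyson class with an Adler zero, whatever its subtraction constants, closed channels and bare states. First, the two pole positions obey a sharp inequality with the slope at the Adler zero. For the poles $1390+66i$ and $1426+16i$ MeV it gives an effective decay constant of at most 107 MeV, against the 104 MeV used to obtain them. Second, the position and $\pi\Sigma$ coupling of the narrow pole can force the other pole to exist. With the published lowest order values, every amplitude of the class has exactly one further pole in an explicit region within 35 MeV of $1402+51i$ MeV. A local form of the inequality covers four coupled channels with the repulsive 27-plet.

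\keywords{$\Lambda(1405)$; chiral unitary approach; Nevanlinna--Pick interpolation.}
\end{abstract}

\section{Description of the $\pi\Sigma$ amplitude}

Unitarized chiral amplitudes have two poles with $I=0$, $S=-1$ near the $\Lambda(1405)$ \cite{oller,jido}. In Ref.~\cite{oset} they descend from an SU(3) singlet and an octet and lie at $z_1=1390+66i$ MeV and $z_2=1426+16i$ MeV. The pair survives at the next two chiral orders \cite{ihw,mm,lu} and is supported by lattice QCD \cite{basc,sucunza}. Each of these results concerns a fitted parametrization. The mass of the broad pole varies by more than 60 MeV among them, and some models have no such pole \cite{revai,quark}.

By altering the interaction in specific models, the broad pole has been traced to the energy dependence of the Weinberg--Tomozawa term \cite{hw,bruns,xie}. Ref.~\cite{kamiya} showed that the narrow pole comes with a zero of the $\pi\Sigma$ amplitude. Here we go from particular models to a whole class, and prove what chiral symmetry and one pole imply for the other.

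The tools are classical \cite{cdd,donoghue}. The Adler zero was used as a pole of the inverse amplitude in Ref.~\cite{boglione}, and it constrains the product representation of Ref.~\cite{zheng}. Interpolation theory with resonance poles has been applied to form factors \cite{caprini}, and the positivity used below is akin to the Bell--Steinberger relation \cite{bell}. To our knowledge, the bound of Sec.~\ref{sec:2} and the existence criterion of Sec.~\ref{sec:3} are new.

Let $T$ be the elastic $I=0$ $\pi\Sigma$ amplitude and $G$ the $\pi\Sigma$ loop function, normalized as in Ref.~\cite{oset}. We take $M=1193$ MeV and $m=138$ MeV for the baryon and meson masses, write $W=\sqrt s$, and give dimensionful numbers in powers of MeV. Define
\begin{equation}
H(s)=\frac{8\pi^2}{M}\left(\frac1{T(s)}+G(s)\right).
\end{equation}
Unitarity makes $H$ real in the elastic region and gives ${\rm Im}\,H\ge0$ above it.

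Changing the subtraction constant in $G$ adds a real constant to $H$, which affects nothing below. With a convenient choice, $8\pi^2G/M$ on the second sheet is
\begin{equation}
L(s)=\frac{(M^2-m^2)\ln(M/m)+2Mp\,(\chi+i\pi)}{s},
\label{eq:L}
\end{equation}
where
\begin{equation}
u=\frac{s-M^2-m^2}{2M}=m\cosh\chi,\qquad p=m\sinh\chi ,
\end{equation}
with ${\rm Re}\,\chi>0$ and $0<{\rm Im}\,\chi<\pi$. The first sheet has $\chi-i\pi$ instead. As in Ref.~\cite{oset}, we quote poles in the upper half plane of the sheet reached through the $\pi\Sigma$ cut. There
\begin{equation}
\frac{8\pi^2}{M\,T^{II}}=H-L,
\label{eq:pole}
\end{equation}
so the poles are the roots of $H=L$.

We call an amplitude \emph{passive} if $H$ is analytic with ${\rm Im}\,H\ge0$ for ${\rm Im}\,s>0$. This is the Castillejo--Dalitz--Dyson (CDD) class \cite{cdd}, with arbitrary inelasticity.

Chiral symmetry enters through the Adler zero. We assume that $T$ is real analytic near a point $W_A$ below threshold, with
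\begin{equation}
T=-\frac{2}{f_A^2}(W-W_A)+\dots
\end{equation}
This defines $f_A$. At lowest order $W_A=M$ and $f_A$ is the meson decay constant $f$. Near this point
\begin{equation}
H=-\frac rv+O(1),\qquad v=\frac{s-W_A^2}{2W_A},\qquad r=\frac{4\pi^2f_A^2}{M}.
\end{equation}

The class contains many coupled channel amplitudes $[1-VG]^{-1}V$. Label $\pi\Sigma$ by 1 and the other channels by $c$, and put
\begin{equation}
Q=-V+{\rm diag}(0,1/G_2,\dots,1/G_n).
\label{eq:Q}
\end{equation}
Eliminating the other channels gives $H=-8\pi^2/(MU)$, with $U=Q_{11}-Q_{1c}Q_{cc}^{-1}Q_{c1}$. The vector $x=(1,-Q_{cc}^{-1}Q_{c1})$ satisfies $Qx=(U,0,\dots,0)$, and hence
\begin{equation}
{\rm Im}\,U=x^\dagger({\rm Im}\,Q)\,x .
\label{eq:ImU}
\end{equation}
Every loop function has ${\rm Im}(1/G_i)>0$. The amplitude is therefore passive, for all masses and subtraction constants, whenever
\begin{equation}
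V=-A-BW+\sum_k\frac{\gamma_k\gamma_k^T}{s-s_k},
\end{equation}
with $A$ real symmetric, $B$ positive semidefinite, and $\gamma_k$, $s_k$ real. This includes the $\pi\Sigma$--$\bar KN$ Weinberg--Tomozawa model of Ref.~\cite{xie}, supplemented by any constant contact terms and any number of bare states. The four channel interaction is treated in Sec.~\ref{sec:4}.

\section{Positions of the poles of the T-matrix}
\label{sec:2}

The variable $\tau=-1/v$ maps the upper half plane onto itself and sends the Adler zero to infinity. A function with nonnegative imaginary part there has a Nevanlinna representation \cite{donoghue}. Its linear coefficient is the limit of $H/\tau$ as $\tau\to i\infty$, which is $r$. Thus
\begin{equation}
H=r\tau+c+\int d\nu(x)\left(\frac1{x-\tau}-\frac x{1+x^2}\right),
\label{eq:nev}
\end{equation}
with $c$ real and $\nu$ a positive measure. All inelasticity and all other zeros of $T$ are contained in $\nu$.

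At a pole the unknown function $H$ equals the known function $L$. For distinct poles $z_j$, with values $\tau_j$ and $L_j$, form the matrix
\begin{equation}
P_{jk}=\frac{L_j-\bar L_k}{\tau_j-\bar\tau_k}.
\label{eq:P}
\end{equation}
It depends only on the pole positions, the two masses and $W_A$. Inserting Eq.~(\ref{eq:nev}) removes $c$ and leaves the sum rule
\begin{equation}
P_{jk}-r=\int\frac{d\nu(x)}{(x-\tau_j)(x-\bar\tau_k)} .
\label{eq:sum}
\end{equation}
The right side is a Gram matrix, so the matrix with entries $P_{jk}-r$ is positive semidefinite for any number of poles. For two poles this means
\begin{equation}
r\le P_{11},\qquad r\le P_{22},\qquad (P_{11}-r)(P_{22}-r)\ge|P_{12}-r|^2 .
\end{equation}
The terms in $r^2$ cancel, and we arrive at the first result.

\emph{If a passive amplitude has poles at $z_1$ and $z_2$, and $P$ is positive definite, then}
\begin{equation}
f_A^2\le f_{\max}^2\equiv\frac{M}{4\pi^2}\,
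\frac{P_{11}P_{22}-|P_{12}|^2}{P_{11}+P_{22}-2\,{\rm Re}\,P_{12}} .
\label{eq:bound}
\end{equation}
\emph{For every pair with positive definite $P$, some passive amplitude attains equality.}

To prove the last statement we use Pick's theorem \cite{donoghue}. Values $w_j$ at distinct points $\tau_j$ of the upper half plane are taken by an analytic function with nonnegative imaginary part if and only if the matrix $(w_j-\bar w_k)/(\tau_j-\bar\tau_k)$ is positive semidefinite. If this matrix is singular, the function is real rational, with degree equal to the rank.

Let $r_*$ correspond to $f_{\max}$ and take $w_j=L_j-r_*\tau_j$. The matrix is then $P_{jk}-r_*$, of rank one. The interpolating function has no term linear in $\tau$, since such a term would allow a larger $r_*$. Hence
\begin{equation}
H=r_*\tau+c+\frac{b}{x_0-\tau},\qquad b>0,\quad c,\,x_0\ {\rm real}.
\end{equation}
This defines a passive amplitude with exact elastic unitarity, the two prescribed poles and $f_A=f_{\max}$. It has one CDD zero besides the Adler zero.

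Table~\ref{tab:1} follows by substituting published central values into Eqs.~(\ref{eq:L}), (\ref{eq:P}) and (\ref{eq:bound}).

\begin{table}[ht]
\centering
\caption{The bound (\ref{eq:bound}) for published pole pairs, with $W_A=M$. All entries are in MeV.}
\vspace{0.3cm}
\begin{tabular}{|l|cc|ccc|c|}
\hline
 & $z_1$ & $z_2$ & $P_{11}$ & $P_{22}$ & $P_{12}$ & $f_{\max}$\\
\hline
LO \cite{oset} & $1390+66i$ & $1426+16i$ & 466 & 2666 & $825+28i$ & 107\\
LO, 2 channels \cite{hw} & $1398+73i$ & $1432+17i$ & 497 & 2732 & $864+89i$ & 110\\
NLO \cite{ihw} & $1381+81i$ & $1424+26i$ & 369 & 1636 & $628+84i$ & 90\\
NNLO \cite{lu} & $1392+102i$ & $1425+13i$ & 400 & 3215 & $656+290i$ & 101\\
NLO, sol.~2 \cite{mm} & $1330+56i$ & $1434+10i$ & 158 & 4707 & $360-108i$ & 66\\
NLO, sol.~4 \cite{mm} & $1325+90i$ & $1429+12i$ & 142 & 3677 & $362+72i$ & 61\\
\hline
\end{tabular}
\label{tab:1}
\end{table}

The first two rows were obtained with $f=103.8$ and $106.95$ MeV. In both, the pole positions alone return this input to about $3\%$, so Eq.~(\ref{eq:bound}) is close to an equality. The next two rows lie within $10\%$ of $f_\pi=92.4$ MeV.

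The last two rows are different. With the Adler zero at $M$, a passive amplitude having these poles needs a slope at least $1.9$ and $2.2$ times the lowest order value $2/f_\pi^2$. No choice of subtraction constants, closed channels or bare states avoids this. Such a light broad pole therefore signals either a large correction to the low energy theorem or a violation of passivity.

\section{Influence of the narrow pole on the existence of the second one}
\label{sec:3}

So far both poles were given. We now assume only the pole $z_2$ and its coupling,
\begin{equation}
T^{II}\simeq\frac{g^2}{W-z_2}.
\end{equation}
We work in the variable $v$, set $W_A=M$, and write $F[v_1,\dots,v_k]$ for divided differences.

Choose $0<r_0\le r$ and put
\begin{equation}
\tilde H=H+r_0/v,\qquad \Psi=L+r_0/v .
\end{equation}
By Eq.~(\ref{eq:nev}), ${\rm Im}\,\tilde H\ge0$. By Eq.~(\ref{eq:pole}) and $dv/dW=W/M$, the data fix $\tilde H(v_2)=\Psi(v_2)$ and the two numbers
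\begin{equation}
\kappa=\frac{{\rm Im}\,\Psi(v_2)}{{\rm Im}\,v_2},\qquad
\alpha\equiv\frac{\tilde H'(v_2)}\kappa=\frac1\kappa\left(\Psi'(v_2)+\frac{8\pi^2}{z_2g^2}\right).
\end{equation}
We take $\kappa>0$ and $|\alpha|<1$. Passivity requires both, apart from the limiting cases of equality.

Let $\tilde b\ge0$ and $\tilde\nu$ be the linear coefficient and the measure in the Nevanlinna representation of $\tilde H(v)$. Then $\kappa=\tilde b+\int d\tilde\nu/|x-v_2|^2$, so the measure $d\sigma=d\tilde\nu/(\kappa|x-v_2|^2)$ has mass at most one. Since $(x-\bar v_2)/(x-v)=1+(v-\bar v_2)/(x-v)$,
\begin{equation}
\tilde H[v,v_2]=\kappa\left[1+(v-\bar v_2)\,w(v)\right],\qquad
w(v)=\int\frac{d\sigma(x)}{x-v}.
\end{equation}
Because $\alpha\ne1$, $\sigma$ is not zero, and $w$ has no zeros in the upper half plane. The Cauchy--Schwarz inequality gives $|w|^2\le{\rm Im}\,w/{\rm Im}\,v$. It follows that
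\begin{equation}
X(v)=v+\frac1{w(v)}
\end{equation}
is analytic with ${\rm Im}\,X\le0$. Its value at the narrow pole is known:
\begin{equation}
X_2=v_2-\frac{v_2-\bar v_2}{1-\alpha},\qquad
{\rm Im}\,X_2=-{\rm Im}\,v_2\,\frac{1-|\alpha|^2}{|1-\alpha|^2}.
\end{equation}
The Schwarz--Pick lemma then confines $X(v)$ to the disc
\begin{equation}
K(v)=\left\{X:\ \left|\frac{X-X_2}{X-\bar X_2}\right|\le\left|\frac{v-v_2}{v-\bar v_2}\right|\right\},
\end{equation}
which is small when $|\alpha|$ is near one.

Now introduce the explicit functions
\begin{equation}
\beta(v)=\frac{\Psi[v,v_2]}\kappa,\qquad Y(v)=v-\frac{v-\bar v_2}{1-\beta(v)} .
\end{equation}
In terms of them the inverse amplitude factorizes:
\begin{equation}
H-L=\kappa\,(v-v_2)\,(1-\beta)\,w\,(X-Y).
\label{eq:fact}
\end{equation}
Where $\beta=1$ this equals $\kappa(v-v_2)(v-\bar v_2)w$, so no further pole lies there. The further poles are thus the roots of $X=Y$, and each must satisfy $Y(v)\in K(v)$.

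Let ${\cal D}$ be a closed disc in the upper half plane that excludes $v_2$ and on which $\beta\ne1$. Suppose that $Y(v)\notin K(v)$ on its boundary. Since $K(v)$ is convex and contains both $X_2$ and $X(v)$, the function $(1-t)X_2+tX-Y$ has no zero on the boundary for $0\le t\le1$. The argument principle gives the second result.

\emph{Under this condition, every passive amplitude with the given $z_2$, $g^2$ and $r\ge r_0$ has the same number of poles in ${\cal D}$, namely the number of roots of the explicit equation $Y(v)=X_2$ in ${\cal D}$.}

We apply this to the narrow pole of Ref.~\cite{oset}, whose $\pi\Sigma$ coupling is $g_0=0.42-1.4i$. We shall prove the following.

\emph{Let a passive amplitude have $W_A=M$, $f_A\ge103$ MeV and a simple pole at $1426+16i$ MeV with $|g_0^2/g^2-1|\le0.03$. Then it has exactly one pole in the disc}
\begin{equation}
{\cal D}:\quad |v-v_c|\le40\ {\rm MeV},\qquad v_c=(226+60i)\ {\rm MeV}.
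\label{eq:disc}
\end{equation}
\emph{This disc excludes the narrow pole and lies within 35 MeV of $W=1402+51i$ MeV.}

We may take $r_0=350$. Here $v_2=255.646+19.125i$, and Eq.~(\ref{eq:L}), regarded as a function of $v$, gives
\begin{eqnarray}
L(v_2)=1.70867+0.77589i,&\quad& L'(v_2)=(1.0813+3.5526i)\times10^{-3},\nonumber\\
L(v_c)=1.51404+0.72717i,&\quad& L'(v_c)=(1.9106+3.7366i)\times10^{-3}.
\end{eqnarray}
From these values, $\kappa=0.035244$ and
\begin{eqnarray}
\beta(v_c)=-0.1145+0.1589i,&\quad&\beta'(v_c)=(4.69-6.08i)\times10^{-4},\nonumber\\
Y(v_c)=261.99-5.87i,&\quad& Y'(v_c)=0.1068-0.1747i .
\end{eqnarray}

We first bound $X$. For $g=g_0$ one has $\alpha=-0.7281+0.5349i$ and $X_2=261.898-1.074i$. The allowed change of $g^2$ moves $\alpha$ by at most $0.0221$ and $X_2$ by at most $0.262$. Thus $\eta=-{\rm Im}\,X_2$ lies between $0.80$ and $1.35$, and $|{\rm Re}(X_2-Y(v_c))|\le0.37$.

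The set $|v-v_2|\le\frac79|v-\bar v_2|$ is the disc of center $255.65+77.69i$ and radius $75.30$, which contains ${\cal D}$. On ${\cal D}$, therefore, $K(v)$ lies in the disc of center ${\rm Re}\,X_2-\frac{65}{16}i\eta$ and radius $\frac{63}{16}\eta$. Every $X\in K(v)$ obeys
\begin{equation}
|X-Y(v_c)|\le\sqrt{0.37^2+\left(5.87-\tfrac{65}{16}\eta\right)^2}+\tfrac{63}{16}\eta<5.9 .
\label{eq:X}
\end{equation}
The middle expression is convex in $\eta$, so it suffices to check the two ends of the interval.

Next we bound the departure of $Y$ from its tangent. Write $L=(N+{\rm const})/(v+M/2)$ with $N=i\pi p+p\chi$, and use
\begin{equation}
p=u-\frac1\pi\int_{-m}^m\frac{\sqrt{m^2-t^2}}{u-t}\,dt,\qquad
p\chi=\int_0^\infty\frac{(u^2-m^2)\,d\theta}{u+m\cosh\theta}.
\end{equation}
For $v\in{\cal D}$, the four points $v,v_c,v_c,v_2$ have ${\rm Re}\,u_j\ge x_j$ with $x_j=178,218,218,247$. Taking divided differences under the integrals, and applying H\"older's inequality to the first, we obtain
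\begin{eqnarray}
|p[v,v_c,v_c,v_2]|&\le&\prod_{j=1}^4\left(\frac{m^2x_j}{2(x_j^2-m^2)^{5/2}}\right)^{1/4}<1.95\times10^{-5},\nonumber\\
|(p\chi)[v,v_c,v_c,v_2]|&\le&\frac1{m^2}\int_0^\infty\frac{\sinh^2\theta\,d\theta}{(1+\cosh\theta)^4}=\frac1{15m^2}.
\end{eqnarray}
Hence $|N[v,v_c,v_c,v_2]|<6.5\times10^{-5}$. The Leibniz rule gives
\begin{equation}
N[v,v_c,v_c,v_2]=(v+M/2)\,L[v,v_c,v_c,v_2]+L[v_c,v_c,v_2].
\end{equation}
With $|L[v_c,v_c,v_2]|<8.6\times10^{-6}$ and $|v+M/2|>784$, this yields $|L[v,v_c,v_c,v_2]|<9.4\times10^{-8}$. The term $r_0/v$ of $\Psi$ adds $r_0/|v\,v_c^2v_2|<1.29\times10^{-7}$. On ${\cal D}$ we then have
\begin{equation}
|\beta[v,v_c,v_c]|<6.4\times10^{-6},\quad
|\beta[v,v_c]|<1.03\times10^{-3},\quad |1-\beta|>1.084 .
\end{equation}
For $\phi=1/(1-\beta)$ the following identities hold:
\begin{eqnarray}
\phi[v,v_c,v_c]&=&\phi(v)\phi(v_c)\left\{\beta[v,v_c,v_c]+\phi(v_c)\,\beta'(v_c)\,\beta[v,v_c]\right\},\nonumber\\
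Y[v,v_c,v_c]&=&-\phi(v_c)^2\beta'(v_c)-(v-\bar v_2)\,\phi[v,v_c,v_c].
\end{eqnarray}
The first is below $5.9\times10^{-6}$ in modulus. Since $|v-\bar v_2|<124.5$, the second is below $1.35\times10^{-3}$. Therefore
\begin{equation}
|Y(v)-Y(v_c)-Y'(v_c)(v-v_c)|<2.2\qquad{\rm on}\ {\cal D}.
\label{eq:Y}
\end{equation}

On the boundary of ${\cal D}$ we have $|Y'(v_c)(v-v_c)|>8.18$. This exceeds the sum $5.9+2.2$ of the bounds (\ref{eq:X}) and (\ref{eq:Y}). By Rouch\'e's theorem $X-Y$ has exactly one zero in ${\cal D}$, and by Eq.~(\ref{eq:fact}) it is a pole of $T^{II}$. The location in $W$ follows from $|W-W_c|=2M|v-v_c|/|W+W_c|$, with $W_c=1401.8+51.1i$. This completes the proof.

All the inequalities are strict, so the conclusion persists under sufficiently small changes of $W_A$ and $z_2$. No $\bar KN$ interaction, subtraction constant or limit on the inelasticity was used. The broad pole of Ref.~\cite{oset} was not an input either. It has $v=211+77i$ MeV and lies inside the disc (\ref{eq:disc}).

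\section{The interaction with four coupled channels}
\label{sec:4}

With the channels $\pi\Sigma$, $\bar KN$, $\eta\Lambda$, $K\Xi$, the matrix $C$ in
\begin{equation}
V_{ij}=-\frac{C_{ij}}{4f^2}(2W-M_i-M_j)
\label{eq:WT}
\end{equation}
has the eigenvalues $6,3,3,-2$. The last belongs to the 27-plet, and the argument of Sec.~1 no longer gives passivity in the whole half plane. It still gives it in a large domain.

Take the coefficients of Ref.~\cite{hw}. For a real vector $x$ put $x_\pm=(x_2\pm x_4)/\sqrt2$. Then
\begin{equation}
x^TCx+4x_3^2=3x_+^2+\left(2x_1-\tfrac{\sqrt3}2x_-\right)^2+\left(2x_3+\tfrac32x_-\right)^2\ge0 .
\end{equation}
By Eqs.~(\ref{eq:Q}) and (\ref{eq:ImU}), ${\rm Im}\,H\ge0$ wherever
\begin{equation}
{\rm Im}\,\frac1{G_{\eta\Lambda}}\ge\frac{2\,{\rm Im}\,W}{f^2}.
\label{eq:eta}
\end{equation}

We use $f=103.77$ MeV and $a_{\eta\Lambda}=-2.25$ at the scale 630 MeV \cite{orb}. At $s=M_\Lambda^2$ these give $8\pi^2G_{\eta\Lambda}/M_\Lambda=-0.019$ and $dG_{\eta\Lambda}/ds=-0.464/(8\pi^2M_\Lambda)$. The loop function vanishes at $W_*\simeq1092$ MeV, where its slope is smaller in modulus. Subtracting its dispersion relation at $s_*=W_*^2$ and applying the Cauchy--Schwarz inequality gives
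\begin{equation}
{\rm Im}\,\frac1{G_{\eta\Lambda}}\ge\frac{{\rm Im}\,s}{|G'_{\eta\Lambda}(s_*)|\,|s-s_*|^2}.
\end{equation}
With $d=|W-W_*|$, Eq.~(\ref{eq:eta}) therefore holds if
\begin{equation}
d^2\left(4W_*+\frac{d^2}{{\rm Re}\,W}\right)\le\frac{8\pi^2M_\Lambda f^2}{0.464}=2.04\times10^9 ,
\end{equation}
which is true for $d\le620$ MeV. This domain contains the half disc of radius $R=500$ MeV about any Adler zero within 15 MeV of $M$. The half disc is mapped onto the upper half plane by
\begin{equation}
\tau=-\frac1{W-W_A}-\frac{W-W_A}{R^2}.
\end{equation}
In this variable Eqs.~(\ref{eq:nev})--(\ref{eq:bound}) hold unchanged for the poles inside it.

\emph{The local bound thus applies to the four channel amplitude of Eq.~(\ref{eq:WT}), for arbitrary $\pi\Sigma$, $\bar KN$ and $K\Xi$ subtraction constants, provided the Adler zero lies in the stated range.} It also applies at any chiral order to an amplitude that is passive in the half disc. For the first row of Table~\ref{tab:1} it gives $f_A\le117$ MeV.

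These results have limits. Passivity is not a theorem of QCD, whose left hand cut can violate it. A known left hand contribution to $1/T$ can be moved into $G$, and the arguments then apply with a modified $L$. Eq.~(\ref{eq:WT}) omits the baryon spinor factors of Ref.~\cite{oset}, as does Ref.~\cite{xie}. The disc (\ref{eq:disc}) is proved only for amplitudes passive in the whole half plane. Its input coupling comes from a model, and the $3\%$ tolerance is narrower than the rounding of the published value. Other data require a new evaluation of the criterion of Sec.~\ref{sec:3}. An accurate measurement of the modulus and phase of the $\pi\Sigma$ residue of the narrow pole would therefore allow a test of the broad pole that needs no coupled channel model.

\begin{thebibliography}{99}

\bibitem{oller} J.~A. Oller and U.-G. Mei{\ss}ner, Phys. Lett. B {\bf 500}, 263 (2001).

\bibitem{jido} D. Jido, J.~A. Oller, E. Oset, A. Ramos and U.-G. Mei{\ss}ner, Nucl. Phys. A {\bf 725}, 181 (2003).

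\bibitem{oset} E. Oset, S. Sarkar, M.~J. Vicente Vacas, A. Ramos, D. Jido, J.~A. Oller and U.-G. Mei{\ss}ner, arXiv:hep-ph/0411036.

\bibitem{ihw} Y. Ikeda, T. Hyodo and W. Weise, Nucl. Phys. A {\bf 881}, 98 (2012).

\bibitem{mm} M. Mai and U.-G. Mei{\ss}ner, Eur. Phys. J. A {\bf 51}, 30 (2015).

\bibitem{lu} J.-X. Lu, L.-S. Geng, M. D\"oring and M. Mai, Phys. Rev. Lett. {\bf 130}, 071902 (2023).

\bibitem{basc} J. Bulava {\it et al.}, arXiv:2307.10413.

\bibitem{sucunza} J. Suarez Sucunza, T. Luu, M. Mai, F. Pittler, C. Urbach and H. Yan, arXiv:2605.28447.

\bibitem{revai} J. R\'evai, Few-Body Syst. {\bf 59}, 49 (2018).

\bibitem{quark} {\it Coupled-channel $\bar KN$ interaction in a constituent quark model}, arXiv:2612.07344.

\bibitem{hw} T. Hyodo and W. Weise, Phys. Rev. C {\bf 77}, 035204 (2008).

\bibitem{bruns} P.~C. Bruns and A. Ciepl\'y, Nucl. Phys. A {\bf 996}, 121702 (2020).

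\bibitem{xie} J.-M. Xie, J.-X. Lu, L.-S. Geng and B.-S. Zou, arXiv:2307.11631.

\bibitem{kamiya} Y. Kamiya and T. Hyodo, arXiv:1711.04558.

\bibitem{cdd} L. Castillejo, R.~H. Dalitz and F.~J. Dyson, Phys. Rev. {\bf 101}, 453 (1956).

\bibitem{donoghue} W.~F. Donoghue, {\it Monotone Matrix Functions and Analytic Continuation} (Springer, 1974).

\bibitem{boglione} M. Boglione and M.~R. Pennington, arXiv:hep-ph/9607266.

\bibitem{zheng} H.~Q. Zheng {\it et al.}, Nucl. Phys. A {\bf 733}, 235 (2004).

\bibitem{caprini} I. Caprini, B. Grinstein and R.~F. Lebed, Phys. Rev. D {\bf 96}, 036015 (2017).

\bibitem{bell} J.~S. Bell and J. Steinberger, in {\it Proceedings of the Oxford International Conference on Elementary Particles} (1965).

\bibitem{orb} E. Oset, A. Ramos and C. Bennhold, Phys. Lett. B {\bf 527}, 99 (2002).

\end{thebibliography}

\end{document}
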